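\documentclass[twocolumn,aps,prd,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Saturating Mermin's inequalities in the vacuum of a scalar Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mermin's inequalities are shown to be maximally violated in the vacuum of a free real scalar field in $3+1$ dimensions, for any mass and any number $n\geq 3$ of parties. From Weyl operators we build Hermitian dichotomic observables, localized in $n$ fixed, bounded and mutually spacelike regions, which approach the quantum bound in every normal state. Using the Tomita-Takesaki modular theory, we also characterize the piecewise smooth partitions of space that give a maximal violation: they are those for which a normalized one-particle vector can be localized, to any accuracy, in each of the regions at once. For a massive field, this fails whenever three of the regions are convex.
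\end{abstract}

\maketitle

\section{Introduction}

The vacuum of a relativistic Quantum Field Theory is entangled across any division of space. Its correlations are described by local von Neumann algebras, for which the Reeh-Schlieder theorem makes the Tomita-Takesaki modular theory available~\cite{Haag,Witten}. A basic question is how far these correlations depart from local realism.

For two parties the answer is known. Summers and Werner proved that the Bell-CHSH inequality~\cite{Bell} is maximally violated in the vacuum for complementary wedges and, in free theories, for tangent double cones~\cite{SW}. Explicit Weyl polynomials approaching Tsirelson's bound in wedges were recently given in Ref.~\cite{Caribe}.

For $n$ parties, the corresponding role is played by Mermin's inequalities~\cite{Mermin}. In the normalization used here, local realism gives $|\langle M_n\rangle|\leq 2$, while Greenberger-Horne-Zeilinger (GHZ) states~\cite{GHZ} reach the quantum bound $2^{(n+1)/2}$. For $n=3$, values up to $2\sqrt2$ can be produced by two parties while the third stays idle. Only the range between $2\sqrt2$ and $4$ reveals tripartite entanglement.

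Several works have addressed the multipartite problem in Quantum Field Theory. Tripartite vacuum nonlocality was found after local filtering in Ref.~\cite{Silman}, and maximal violations were obtained in excited states of a Dirac field in Ref.~\cite{Dirac}. De Fabritiis, Guedes, Guimaraes, Roditi and Sorella~\cite{Source}, whose work is our starting point, found $\langle M_3\rangle>2$ in the scalar vacuum, with unitary Weyl operators in place of Hermitian observables. Numerical values up to $3.56$ were reported in Ref.~\cite{Projector}, for operators which contain the vacuum projector and hence do not belong to the local algebras. Most recently, He, Hou, Yang and Zheng~\cite{He} gave operator-algebraic criteria for maximal violation in every normal state. For quantum fields they obtained the value $2\sqrt2$ from a tangent pair of regions, and excluded a state-independent maximal violation when one double cone is strictly separated from the other two. To our knowledge, no vacuum value of $\langle M_3\rangle$ above $2\sqrt2$ has been established with local Hermitian observables and no postselection.

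In this work we show that the vacuum of a free scalar field reaches the bound $2^{(n+1)/2}$, as a supremum, for every $n\geq3$. The regions are nested tangent shells, and the result is Eq.~\eqref{main}. We then prove a two-sided estimate, Eq.~\eqref{twosided}, which gives a necessary and sufficient condition for maximal violation. It shows that contact between the regions is no longer enough when there are three parties. In particular, it answers in the negative, for the free scalar field divided into sectors, a question on multipartite embezzlement raised in Ref.~\cite{Embezzle}.

The text proceeds in the following order. Section~\ref{TF} fixes the notation and collects the known results that we use. In Section~\ref{W} we construct the observables and compute their Mermin correlator. Section~\ref{T} provides the regions and test functions leading to the maximal violation. The converse is proven in Section~\ref{TT}, and its geometric consequences are drawn in Section~\ref{G}. Section~\ref{C} contains our conclusions.

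\section{Theoretical framework}\label{TF}

We work with a free real scalar field of mass $m\geq0$ in $3+1$ dimensions, described by its Cauchy data at $t=0$. The one-particle space is $\mathcal F=L^2(\mathbb R^3)$, with inner product linear in the second entry, and $\omega=(-\nabla^2+m^2)^{1/2}$. To real functions $f,g\in\mathcal C_0^\infty(\mathbb R^3)$ we associate the vector
\begin{equation}
[f,g]=\tfrac1{\sqrt2}\big(\omega^{-1/2}f+i\,\omega^{1/2}g\big).
\end{equation}
These vectors are dense in $\mathcal F$, and they obey
\begin{align}
&2\|[f,g]\|^2=\langle f|\omega^{-1}f\rangle+\langle g|\omega g\rangle,\nonumber\\
&2\im\langle[f,0]\,|\,[0,g]\rangle=\int d^3x\,fg. \label{norms}
\end{align}
For $h\in\mathcal F$ let $\phi(h)=a_h+a_h^\dagger$. Thus $\phi([f,0])$ is the field smeared with $f$, and $\phi([0,g])$ is its conjugate momentum smeared with $g$. The Weyl operators $W_h=e^{i\phi(h)}$ satisfy
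\begin{equation}
W_hW_{h'}=e^{-i\im\langle h|h'\rangle}W_{h+h'},\quad
\langle W_h\rangle=e^{-\frac12\|h\|^2}, \label{weyl}
\end{equation}
where $\langle\,\cdot\,\rangle$ is the expectation value in the vacuum $|0\rangle$.

The $n\geq3$ parties are assigned disjoint nonempty open sets $B_1,\dots,B_n\subset\mathbb R^3$, which we call their bases. Let $H_\nu$ be the closed real span of the vectors $[f,g]$ with $f,g\in\mathcal C_0^\infty(B_\nu)$, and let $\mathcal A_\nu$ be the von Neumann algebra generated by the $W_h$ with $h\in H_\nu$. This is the algebra of the domain of dependence of $B_\nu$. These domains are mutually spacelike. Accordingly, $\im\langle h|h'\rangle=0$ for vectors of different parties, and the $\mathcal A_\nu$ commute with each other.

By the Reeh-Schlieder theorem~\cite{Haag,Araki}, $|0\rangle$ is cyclic and separating for $\mathcal A_\nu$, and $H_\nu$ is standard: $H_\nu\cap iH_\nu=\{0\}$ and $H_\nu+iH_\nu$ is dense. One therefore has a closed antilinear involution~\cite{Rieffel}
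\begin{equation}
s_\nu(h+ih')=h-ih',\qquad h,h'\in H_\nu,
\end{equation}
whose fixed vectors form $H_\nu$. Its polar decomposition gives
\begin{equation}
s_\nu=j_\nu\delta_\nu^{1/2},\quad s_\nu^\dagger=j_\nu\delta_\nu^{-1/2},\quad s_\nu s_\nu^\dagger=\delta_\nu^{-1}, \label{polar}
\end{equation}
with $j_\nu$ antiunitary and $\delta_\nu$ positive. The adjoint $s_\nu^\dagger$ is the involution associated with the symplectic complement of $H_\nu$, so that locality reads
\begin{equation}
s_{\nu'}\subset s_\nu^\dagger,\qquad \nu'\neq\nu. \label{locality}
\end{equation}
The modular operator of $\mathcal A_\nu$ in the vacuum is the second quantization $\Delta_\nu=\Gamma(\delta_\nu)$~\cite{Eckmann}. For $X\in\mathcal A_\nu$ one has $\|\Delta_\nu^{1/2}X|0\rangle\|=\|X^\dagger|0\rangle\|$, while $X|0\rangle\in\Dom\Delta_\nu^{-1/2}$ for $X$ in the commutant.

Each party chooses two Hermitian operators $A_\nu,A'_\nu\in\mathcal A_\nu$ of norm at most one. As in Ref.~\cite{Source}, we set $M_1=2A_1$ and
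\begin{equation}
M_n=\tfrac12M_{n-1}(A_n+A_n')+\tfrac12M'_{n-1}(A_n-A_n'),
\end{equation}
where $M'_n$ has primed and unprimed operators interchanged. Let $\alpha_\nu=\frac12(A_\nu+iA'_\nu)$. Step $\nu$ of the recursion multiplies $M+iM'$ by $(1-i)\alpha_\nu$. Hence, with $\alpha=\alpha_1\cdots\alpha_n$ and $\theta=\pi(n-1)/4$,
\begin{equation}
M_n=2^{(n+1)/2}\big(e^{-i\theta}\alpha+e^{i\theta}\alpha^\dagger\big). \label{product}
\end{equation}
The quantity that we study is
\begin{equation}
\beta=2^{-(n+1)/2}\sup\,\langle M_n\rangle\in[0,1],
\end{equation}
the supremum being over all choices of observables. The violation is called maximal when $\beta=1$. We shall compare $\beta$ with the one-particle quantity
\begin{equation}
\kappa=\inf_{h\in\mathcal F,\ \|h\|=1}\ \max_\nu\ \dist(h,H_\nu)\in[0,1]. \label{kappa}
\end{equation}

We end this section with an approximation property. We say that the bases \emph{fill} an open set $U$ if the remainder $\Sigma=U\setminus\bigcup_\nu B_\nu$ is thin, in the sense that its $r$-neighborhood has volume $O(r)$ inside each compact subset of $U$. This holds when the bases divide $U$ along finitely many piecewise smooth surfaces.

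In that case, take smooth functions $0\leq\vartheta_r\leq1$ with $|\nabla\vartheta_r|=O(1/r)$, equal to $1$ within distance $r$ of $\Sigma$ and to $0$ beyond distance $3r$. For $g\in\mathcal C_0^\infty(U)$, the function $(1-\vartheta_r)g$ is a sum of functions $g_\nu\in\mathcal C_0^\infty(B_\nu)$. Since $\|\vartheta_rg\|=O(r^{1/2})$ and $\|\omega\vartheta_rg\|=O(r^{-1/2})$,
\begin{equation}
\langle\vartheta_rg|\omega\vartheta_rg\rangle\leq\|\vartheta_rg\|\,\|\omega\vartheta_rg\|=O(1).
\end{equation}
Thus $[0,\vartheta_rg]$ is bounded and tends weakly to zero as $r\to0$. By Mazur's lemma, convex combinations of these vectors, involving only arbitrarily small $r$, tend to zero in norm. Also $[\vartheta_rf,0]\to0$ for $f\in\mathcal C_0^\infty(U)$, because $\vartheta_rf\to0$ in both $L^1$ and $L^2$. We conclude the following.
\begin{itemize}
\item If the bases fill $U$ and $g\in\mathcal C_0^\infty(U)$, then $[0,g]$ is a limit of vectors $\sum_\nu[0,g_\nu]$ with $g_\nu\in\mathcal C_0^\infty(B_\nu)$. One may require $g_\nu=g$ on any given compact subset of $B_\nu\cap U$.
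\item If the bases fill $\mathbb R^3$, then $H_1+\dots+H_n$ is dense in $\mathcal F$.
\end{itemize}

\section{Mermin inequalities and dichotomic Weyl observables}\label{W}

Let each party pick two vectors $q_\nu,p_\nu\in H_\nu$ such that
\begin{equation}
2\im\langle q_\nu|p_\nu\rangle=1. \label{canonical}
\end{equation}
Then $Q_\nu=\phi(q_\nu)$ has absolutely continuous spectrum, and $W_{tp_\nu}Q_\nu W_{tp_\nu}^\dagger=Q_\nu+t$. Let $\chi(x)$ be $1$ when $\sin x>0$ and $0$ otherwise, and define
\begin{align}
\sigma_\nu&=W_{\pi p_\nu/2}\,\chi(Q_\nu)\,W_{\pi p_\nu/2}\nonumber\\
&=\frac12W_{\pi p_\nu}+\sum_{l\ {\rm odd}}\frac{1}{i\pi l}\,W_{lq_\nu+\pi p_\nu}. \label{sigma}
\end{align}
The second line is the Fourier series of $\chi$, whose symmetric partial sums converge strongly. The operator $\sigma_\nu\in\mathcal A_\nu$ is Larsson's pseudospin~\cite{Larsson}. Related periodic observables appear in Refs.~\cite{GKP,Massar,Caribe}.

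The projections $\sigma_\nu\sigma_\nu^\dagger=\chi(Q_\nu+\frac\pi2)$ and $\sigma_\nu^\dagger\sigma_\nu=\chi(Q_\nu-\frac\pi2)$ are complementary, so $\sigma_\nu$ is the ladder operator of a qubit. We take
\begin{equation}
A_\nu=\sigma_\nu+\sigma_\nu^\dagger,\qquad A'_\nu=-i(\sigma_\nu-\sigma_\nu^\dagger), \label{obs}
\end{equation}
except that the first party uses $e^{i\theta}\sigma_1$ in place of $\sigma_1$. These operators are Hermitian and square to one. With $\sigma=\sigma_1\cdots\sigma_n$, Eq.~\eqref{product} becomes
\begin{equation}
2^{-(n+1)/2}M_n=\sigma+\sigma^\dagger=\Pi_+-\Pi_-, \label{ghz}
\end{equation}
where $\Pi_\pm$ project the $n$ qubits onto the GHZ states $(|{\uparrow\cdots\uparrow}\rangle\pm|{\downarrow\cdots\downarrow}\rangle)/\sqrt2$.

To evaluate the correlator, introduce centered real Gaussian variables $X_h$, real-linear in $h$, with $\mathbb E[X_hX_{h'}]=\re\langle h|h'\rangle$. Then $\langle W_h\rangle=\mathbb E[e^{iX_h}]$. Put $p=\sum_\nu p_\nu$. From Eq.~\eqref{weyl} we have $W_{\pi p/2}W_qW_{\pi p/2}=W_{q+\pi p}$, and therefore
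\begin{align}
&\langle W_{\pi p/2}F(Q_1,\dots,Q_n)W_{\pi p/2}\rangle\nonumber\\
&\qquad=\mathbb E\big[e^{i\pi X_p}F(X_{q_1},\dots,X_{q_n})\big]
\end{align}
when $F$ is a plane wave. Both sides are integrals of $F$ against finite complex measures, so the equality holds for every bounded Borel function $F$. We apply it to the product of the functions $\chi$ and use the symmetry $X\to-X$, obtaining
\begin{equation}
\langle\sigma+\sigma^\dagger\rangle=\mathbb E\big[\cos(\pi X_p)\,\mathbf 1_G\big], \label{exact}
\end{equation}
where $G$ is the event that all the $\sin X_{q_\nu}$ have the same sign. The integrand is at least $\mathbf 1_G-\frac12\pi^2X_p^2$.

It remains to estimate the probability of $G$. Assume $\|p\|\leq\frac12$, and suppose that all the $q_\nu$ lie within distance $d$ of some vector $q_*$. By locality, $2\im\langle q_\nu|p\rangle=1$. The vector $q_0=-ip/(2\|p\|^2)$ thus obeys $\re\langle q_\nu-q_0|q_0\rangle=0$, and $X_{q_0}$ is independent of all the differences $X_{q_\nu}-X_{q_0}$. Its variance is at least one, so its density modulo $\pi$ is at most $\pi^{-1}\sum_{l\in\mathbb Z}e^{-2l^2}<\frac12$.

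If $G$ fails, a multiple of $\pi$ lies between two of the $X_{q_\nu}$. For given differences, this confines $X_{q_0}$ modulo $\pi$ to an interval of length $\max_\nu X_{q_\nu}-\min_\nu X_{q_\nu}$. The mean of this length is $2\,\mathbb E[\max_\nu X_{q_\nu-q_*}]\leq2d\sqrt{2\ln n}$, by the usual bound on the maximum of $n$ Gaussian variables. Consequently,
\begin{equation}
\frac{\langle M_n\rangle}{2^{(n+1)/2}}\geq1-d\sqrt{2\ln n}-\frac{\pi^2}{2}\|p\|^2. \label{lower}
\end{equation}
We thus need nearly equal coordinates and a nearly vanishing total momentum, as in the continuous-variable GHZ state~\cite{vanLoock}. The problem is to find such modes in the vacuum with the required localization.

Suppose first that the bases fill $\mathbb R^3$. Take $\kappa'>\kappa$ and assume that $x=\kappa'\sqrt{\ln n}$ satisfies $3x^{2/3}<1$, which implies $\kappa'<\frac12$. Choose a unit vector $h$ at distance less than $\kappa'$ from every $H_\nu$. This is an open condition, so by density we may assume $ih\in H_1+\dots+H_n$. Let $h_\nu$ be the real-orthogonal projection of $h$ onto $H_\nu$, and set
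\begin{equation}
\sum_\nu p_\nu=i\lambda h,\quad q_\nu=\frac{h_\nu}{2\lambda\|h_\nu\|^2},\quad\lambda=\tfrac25x^{1/3}.
\end{equation}
Locality gives Eq.~\eqref{canonical}, and $\|p\|=\lambda<\frac12$. For $q_*=h/(2\lambda)$ we find
\begin{equation}
\|q_\nu-q_*\|=\frac{\sqrt{1-\|h_\nu\|^2}}{2\lambda\|h_\nu\|}\leq\frac{\kappa'}{\sqrt3\,\lambda}.
\end{equation}
The two error terms in Eq.~\eqref{lower} then add up to less than $3x^{2/3}$. Letting $\kappa'\to\kappa$, we arrive at
\begin{equation}
1-\beta\leq3\,(\kappa^2\ln n)^{1/3}, \label{sufficient}
\end{equation}
which also holds, trivially, when the right-hand side is at least one.

\section{Reaching the maximal violation in tangent regions}\label{T}

We now exhibit the modes explicitly. The average of the field over a thin plate has a variance that grows logarithmically as the plate is made thinner, whereas the difference between the averages over two neighboring plates has bounded variance. A stack of $n$ plates therefore shares one large fluctuation.

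Write points of space as $(y,z)\in\mathbb R^2\times\mathbb R$. Fix a closed disc $K\subset\mathbb R^2$, disjoint closed intervals $I_1,\dots,I_n\subset[-1,1]$, and the following real smooth profiles of compact support:
\begin{itemize}
\item $u$ supported in $K$ and $v_\nu$ supported in $I_\nu$, all with unit integral;
\item $\tilde u$ equal to $1$ on $K$;
\item $\gamma$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$.
\end{itemize}
For an integer $N\geq1$ and a length $R$ with $mR\leq1$, put $\varepsilon=2^{-N}$ and
\begin{align}
f_\nu(y,z)&=\frac1{\varepsilon R^3}\,u\Big(\frac yR\Big)\,v_\nu\Big(\frac z{\varepsilon R}\Big),\nonumber\\
g(y,z)&=\tilde u\Big(\frac yR\Big)\,\ell\Big(\frac zR\Big),\quad
\ell(z)=\frac1N\sum_{r=0}^{N-1}\gamma(2^rz). \label{test}
\end{align}
The function $f_\nu$ has unit integral and is supported in the plate $RK\times\varepsilon RI_\nu$, on which $g=1$. We assume for the moment that this plate lies in $B_\nu$ for every $\nu$, and that the bases fill a neighborhood of the support of $g$. In this section, $C$ denotes constants depending only on $n$ and the profiles.

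Using $\omega\geq|k_z|$ in Eq.~\eqref{norms}, we get
\begin{align}
\|[f_\nu-f_1,0]\|^2&\leq\frac{\|u\|^2}{4\pi R^2}\int\frac{dk}{|k|}\,|\hat v_\nu(k)-\hat v_1(k)|^2\nonumber\\
&\leq C/R^2. \label{fbound}
\end{align}
The integral converges because $\hat v_\nu(0)=\hat v_1(0)$, and $\varepsilon$ has dropped out. Next, $|\hat\gamma(k)|\leq C(1+|k|)^{-2}$ gives
\begin{align}
|\hat\ell(k)|&\leq\frac CN\sum_{r=0}^{N-1}\frac{2^r}{(2^r+|k|)^2}\nonumber\\
&\leq\frac CN\min\Big\{1,\frac1{|k|},\frac{2^N}{k^2}\Big\}.
\end{align}
Since $\omega\leq|k_y|+|k_z|+1/R$, it follows that
\begin{equation}
\|[0,g]\|^2\leq CR^2\!\int\! dk\,(1+|k|)|\hat\ell(k)|^2\leq\frac{CR^2}N. \label{gbound}
\end{equation}

By Section~\ref{TF}, there are $g_\nu\in\mathcal C_0^\infty(B_\nu)$, equal to $1$ on the $\nu$th plate, whose sum also obeys the bound~\eqref{gbound}. We choose
\begin{equation}
q_\nu=\frac{R}{N^{1/3}}\,[f_\nu,0],\qquad p_\nu=\frac{N^{1/3}}R\,[0,g_\nu].
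\end{equation}
Equation~\eqref{canonical} holds because $\int f_\nu g_\nu=1$. With $q_*=q_1$, both $d$ and $\|p\|^2$ are at most $CN^{-1/3}$. For large $N$, Eq.~\eqref{lower} therefore yields
\begin{equation}
\langle M_n\rangle\geq2^{(n+1)/2}\big(1-CN^{-1/3}\big). \label{rate}
\end{equation}

We still need fixed regions which contain such stacks for all large $N$. Choose radii $r_1<\dots<r_{n-1}$, and let $U_\nu$ be the open ball of radius $r_\nu$ centered at $(y,z)=(0,r_\nu)$. These balls are nested and tangent at the origin. Let $U_n$ be an open ball containing $\overline{U}_{n-1}$, and set
\begin{equation}
B_1=U_1,\qquad B_\nu=U_\nu\setminus\overline U_{\nu-1}\quad(2\leq\nu\leq n). \label{shells}
\end{equation}
These bases are bounded and connected, and they fill $U_n$.

Take $R=\varepsilon r_1$. In the coordinates $y'=y/R$ and $z'=z/(\varepsilon R)$, the sphere $\partial U_\nu$, $\nu<n$, is given near the origin by
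\begin{equation}
z'=\frac{r_1}{2r_\nu}|y'|^2+O(\varepsilon^2),
\end{equation}
uniformly for bounded $y'$. The $n-1$ numbers $r_1/(2r_\nu)$ cut $(-1,1)$ into $n$ open intervals. We place one $I_\nu$ inside each of them, starting with $I_1$ at the top, and take for $K$ a sufficiently small disc around a unit vector. For all large $N$, the $\nu$th plate then lies in $B_\nu$, the support of $g$ lies in $U_n$, and $mR\leq1$. Thus Eq.~\eqref{rate} applies, and $\beta=1$.

The same observables work in other states. Since $\|\sigma+\sigma^\dagger\|=1$, Eq.~\eqref{rate} implies $(\sigma+\sigma^\dagger-1)|0\rangle\to0$. This operator commutes with the algebra of a ball outside $U_n$, for which $|0\rangle$ is cyclic. Being uniformly bounded, it tends to zero on every vector. Finally, \emph{for every $n\geq3$ and $m\geq0$, the observables~\eqref{obs} in the regions~\eqref{shells} satisfy}
\begin{equation}
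\lim_{N\to\infty}M_n=2^{(n+1)/2}\,\mathbf 1\quad\text{strongly}. \label{main}
\end{equation}
\emph{Mermin's inequality is therefore maximally violated in the vacuum and in every normal state.} In particular, $\langle M_3\rangle\to4$.

The construction has some further consequences:
\begin{itemize}
\item By Eq.~\eqref{ghz}, the state of the $n$ qubits tends to a GHZ state. These states produce all the extremal quantum full correlations with two dichotomic settings per party~\cite{WernerWolf}. Hence every inequality of that class, including Svetlichny's~\cite{Svetlichny}, is maximally violated as well.
\item For each $N$, the test functions of different parties have disjoint compact supports. Every value below the quantum bound is thus exceeded with strictly separated laboratories.
\item Averaging $W_{tp_\nu}A_\nu W_{tp_\nu}^\dagger$ over $t$ with a Fej\'er kernel, and likewise for $A'_\nu$, truncates the series~\eqref{sigma} and does not increase the norm. The averages converge strongly, so finite Weyl polynomials give the same supremum, as they do for two parties~\cite{Caribe}.
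\item Let the bases be the slabs and half-spaces cut out by $n-1$ planes $z={\rm const}$ lying in $|z|<L$. We may then take $R=2^NL$. This gives $\beta=1$ for $m=0$, and $1-\beta\leq C|\ln(mL)|^{-1/3}$ for small $mL>0$.
\end{itemize}

\section{The converse and the Tomita-Takesaki theory}\label{TT}

We now prove that a maximal violation requires $\kappa=0$, for arbitrary bases and arbitrary observables in the $\mathcal A_\nu$. We first show that the parties must share a nearly unbiased random bit. We then transfer this correlation to the one-particle space, and finally extract from it a vector close to all the $H_\nu$. In this section, $C$ denotes universal constants.

The value $\langle M_n\rangle$ is affine and weakly continuous in each observable. We may therefore restrict ourselves to extreme points, for which $A_\nu^2=A_\nu'^2=1$. As in Ref.~\cite{He}, consider the commuting Hermitian contractions $Z_\nu=\frac i2[A_\nu,A'_\nu]$. With $P_\nu^\pm=\frac12(1\pm Z_\nu)$, we have $\alpha_\nu^\dagger\alpha_\nu=P_\nu^+$ and $\alpha_\nu\alpha_\nu^\dagger=P_\nu^-$.

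Let $b=2^{-(n+1)/2}|\langle M_n\rangle|$. The polar decomposition of $\alpha$ and the Cauchy-Schwarz inequality give $|\langle\alpha\rangle|^2\leq\langle|\alpha|\rangle\langle|\alpha^\dagger|\rangle$. Since $0\leq P_\nu^\pm\leq1$, Eq.~\eqref{product} implies
\begin{equation}
b^2\leq4b_+b_-,\qquad b_\pm=\big\langle(P_1^\pm P_2^\pm P_3^\pm)^{1/2}\big\rangle.
\end{equation}
Using $P_3^++P_3^-=1$ and Cauchy-Schwarz again,
\begin{align}
b^2\leq(b_++b_-)^2&\leq\langle P_1^+P_2^++P_1^-P_2^-\rangle\nonumber\\
&=\tfrac12\big(1+\langle Z_1Z_2\rangle\big).
\end{align}
Moreover, $b_\pm^2\leq\langle P_1^\pm\rangle\langle P_2^\pm P_3^\pm\rangle$ and $\langle P_2^+P_3^+\rangle\langle P_2^-P_3^-\rangle\leq\frac14$, whence $b^4\leq1-\langle Z_1\rangle^2$. Both bounds hold for any labeling of the parties. For $X=Z_1-\langle Z_1\rangle$ and $\nu\geq2$ they give
\begin{equation}
\langle XZ_\nu\rangle\geq b^4+2b^2-2\geq1-8(1-b). \label{bit}
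\end{equation}

Let us turn to the one-particle space. Write $\delta=\delta_1$ and $D_\nu=\delta_\nu^{-1}$ for $\nu\geq2$. By Eqs.~\eqref{polar} and~\eqref{locality}, the quadratic form of $D_\nu$ extends that of $\delta$. For $h\in\Dom\delta^{1/2}$ and $t>0$, define
\begin{equation}
u=(\delta+t)^{-1}h,\qquad v_\nu=(D_\nu+t)^{-1}h.
\end{equation}
The form of $D_\nu+t$ equals $\langle h|v_\nu\rangle$ on the pair $(v_\nu,v_\nu)$, and $\langle h|u\rangle$ on both $(v_\nu,u)$ and $(u,u)$. Therefore
\begin{align}
E_\nu(t)&\equiv\|D_\nu^{1/2}(v_\nu-u)\|^2+t\|v_\nu-u\|^2\nonumber\\
&=\langle h|v_\nu\rangle-\langle h|u\rangle. \label{E}
\end{align}
This comparison of resolvents is borrowed from work on the monotonicity of relative entropy~\cite{Petz}. From $\pi x^{1/2}=\int_0^\infty dt\,t^{-1/2}x/(x+t)$ we obtain
\begin{equation}
\|\delta^{1/4}h\|^2-\|D_\nu^{1/4}h\|^2=\frac1\pi\int_0^\infty\! dt\,t^{1/2}E_\nu(t). \label{integral}
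\end{equation}
Hence $c_\nu\delta^{1/4}h=D_\nu^{1/4}h$ defines a contraction $c_\nu$ on $\mathcal F$. We set
\begin{equation}
\Lambda=\Big\|\sum_{\nu\geq2}c_\nu^\dagger c_\nu\Big\|\leq n-1.
\end{equation}

The number $\Lambda$ controls the correlations in the whole Fock space. The mechanism is the tensorization of maximal correlation~\cite{Witsenhausen}, whose quantum versions are studied in Ref.~\cite{Beigi}. For Hermitian $Y\in\mathcal A_\nu$, Cauchy-Schwarz gives $\|\Delta_\nu^{1/4}Y|0\rangle\|\leq\|Y|0\rangle\|$. Thus $\psi=\Delta_1^{1/4}X|0\rangle$ has norm at most one, and it is orthogonal to $|0\rangle$. The relation $\Delta_\nu^{-1/4}=\Gamma(c_\nu)\Delta_1^{1/4}$ holds on finite-particle vectors built from $\Dom\delta^{1/2}$. These form a core for $\Delta_1^{1/4}$, so it holds on all of $\Dom\Delta_1^{1/4}$. Inserting $\Delta_\nu^{-1/4}\Delta_\nu^{1/4}$ between $X$ and $Z_\nu$, we find
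\begin{equation}
|\langle XZ_\nu\rangle|\leq\|\Delta_\nu^{-1/4}X|0\rangle\|=\|\Gamma(c_\nu)\psi\|.
\end{equation}
In each sector with at least one particle, $\Gamma(c_\nu^\dagger c_\nu)\leq c_\nu^\dagger c_\nu\otimes1\otimes\dots\otimes1$ as forms. Summing over $\nu$ gives $\sum_{\nu\geq2}\langle XZ_\nu\rangle^2\leq\Lambda$. By Eq.~\eqref{bit}, each term is at least $1-16(1-b)$, and so
\begin{equation}
n-1-\Lambda\leq16\,(n-1)(1-\beta). \label{Lambda}
\end{equation}

It remains to bound $\kappa$ in terms of $n-1-\Lambda$. Let $n-1-\Lambda<\epsilon\leq1$ and $E=\sum_{\nu\geq2}E_\nu$. By Eq.~\eqref{integral}, there is $h\in\Dom\delta^{1/2}$ such that
\begin{equation}
\|\delta^{1/4}h\|=1,\qquad\int_0^\infty dt\,t^{1/2}E(t)\leq\pi\epsilon. \label{small}
\end{equation}
Introduce the $t$-dependent vectors
\begin{align}
\xi&=\delta u=h-tu,&\eta&=s_1u,\nonumber\\
\xi_\nu&=D_\nu v_\nu=h-tv_\nu,&\eta_\nu&=s_\nu^\dagger v_\nu.
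\end{align}
Since $D_\nu=s_\nu s_\nu^\dagger$, the involution $s_\nu$ interchanges $\xi_\nu$ and $\eta_\nu$. Since $s_1u=s_\nu^\dagger u$, Eq.~\eqref{E} gives
\begin{equation}
\|\xi_\nu-\xi\|^2\leq tE,\qquad\|\eta_\nu-\eta\|^2\leq E. \label{close}
\end{equation}

At this point we use the presence of a third party. The inclusion $s_2\subset s_3^\dagger$ implies $\langle\eta_2|\eta_3\rangle=\langle\xi_3|\xi_2\rangle$. Together with Eq.~\eqref{close}, this yields
\begin{align}
\big|\|\xi\|^2-\|\eta\|^2\big|\leq{}&2\|\xi\|\sqrt{tE}+2\|\eta\|\sqrt E\nonumber\\
&+(1+t)E. \label{third}
\end{align}
Let $\mu$ be the spectral probability measure of $\delta$ in the vector $\delta^{1/4}h$. Then
\begin{equation}
\|\xi\|^2=\int\frac{x^{3/2}\,d\mu(x)}{(x+t)^2},\quad
\|\eta\|^2=\int\frac{x^{1/2}\,d\mu(x)}{(x+t)^2}, \label{spectral}
\end{equation}
so that $t^{-1/2}\|\xi\|^2$ and $t^{1/2}\|\eta\|^2$ both have integral $\pi/2$ over $t>0$. We integrate Eq.~\eqref{third} with the weight $w(t)=\min\{t^{1/2},t^{-1/2}\}$. By Cauchy-Schwarz and Eq.~\eqref{small},
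\begin{align}
\int_0^\infty\! dt\,w\,\big|\|\xi\|^2-\|\eta\|^2\big|&\leq2\pi\sqrt{2\epsilon}+2\pi\epsilon\nonumber\\
&\leq5\pi\sqrt\epsilon.
\end{align}

The left-hand side is at least the integral of $w\sgn(t-1)(\|\xi\|^2-\|\eta\|^2)$. After the substitution $t\to1/t$ on $(0,1)$, this integral becomes $\int\Psi\,d\mu$, where
\begin{equation}
\Psi(x)=\int_1^\infty\! dt\,\frac{x^{1/2}(x-1)^2(x+1)(t^2-1)}{t^{1/2}(x+t)^2(xt+1)^2}.
\end{equation}
One has $\Psi(1/x)=\Psi(x)$. For $x\geq1$ we keep only $t\geq2x$, where $x+t\leq\frac32t$, $xt+1\leq\frac32xt$ and $t^2-1\geq\frac34t^2$. This gives $\Psi(x)\geq\frac1{30}(x-1)^2/(x+1)^2$ for all $x>0$. Therefore,
\begin{equation}
\tau^2\equiv\int\Big(\frac{x-1}{x+1}\Big)^2d\mu(x)\leq150\pi\sqrt\epsilon. \label{tau}
\end{equation}
In words, a mode shared by three parties is concentrated near the point $\delta=1$ of the modular spectrum.

By Eq.~\eqref{small}, we can now fix $t\in[1,2]$ with $E(t)\leq\pi\epsilon$. For the first party, define $\xi_1=2\delta(\delta+1)^{-1}u$ and $\eta_1=s_1\xi_1$. Then
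\begin{equation}
\xi_1-\xi=\frac{1-\delta}{1+\delta}\,\xi,\qquad\eta_1-\eta=s_1\frac{\delta-1}{\delta+1}\,u.
\end{equation}
Both vectors have norm at most $\tau$, since the integrands in Eq.~\eqref{spectral} do not exceed one. Combining this with Eqs.~\eqref{close} and~\eqref{tau}, we see that $(\xi_\nu,\eta_\nu)$ is within $C\epsilon^{1/4}$ of $(\xi,\eta)$ for every $\nu\geq1$. The vectors $\xi_\nu+\eta_\nu$ and $i(\xi_\nu-\eta_\nu)$ are fixed by $s_\nu$, and so belong to $H_\nu$. Hence $\xi+\eta$ and $i(\xi-\eta)$ are within $C\epsilon^{1/4}$ of every $H_\nu$.

These two vectors cannot both be small. If $150\pi\sqrt\epsilon\leq\frac1{18}$, then $\mu([\frac12,2])\geq1-9\tau^2\geq\frac12$. On that interval $x^{3/2}/(x+t)^2\geq\frac1{18}$, so $\|\xi\|\geq\frac16$, and one of the two vectors has norm at least $\frac16$. Normalizing it gives $\kappa\leq C\epsilon^{1/4}$. For larger $\epsilon$ the same bound follows from $\kappa\leq1$. Thus $\kappa^4\leq C(n-1-\Lambda)$.

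Finally, we combine this with Eqs.~\eqref{Lambda} and~\eqref{sufficient}. \emph{There is a universal constant $c>0$ such that, for $n\geq3$,}
\begin{equation}
\frac{c}{n}\,\kappa^4\;\leq\;1-\beta\;\leq\;3\,(\kappa^2\ln n)^{1/3}. \label{twosided}
\end{equation}
\emph{The first inequality holds for arbitrary bases, and the second whenever they fill space. In the latter case, the vacuum violates Mermin's inequality maximally if and only if $\kappa=0$.}

\section{Discussing the role of the geometry}\label{G}

Equation~\eqref{twosided} explains why the regions~\eqref{shells} differ from those used for two parties. Pick three of the bases and set $\varrho(x)=\sum_{\nu=1}^3\dist(x,B_\nu)$. Suppose that, for some straight line $\mathcal L$ and some $c_0>0$,
\begin{equation}
\varrho(x)\geq c_0\min\{\dist(x,\mathcal L),\,1/m\}\quad\text{for all }x, \label{nocusp}
\end{equation}
with $1/m=\infty$ in the massless case. We shall show that $\kappa>0$. The constants $C$ may now depend on the geometry.

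The fractional Hardy inequality on $\mathbb R^2$ states that $|y|^{-1}\leq C(-\nabla_y^2)^{1/2}$ as forms~\cite{Herbst}. Applied in the planes orthogonal to $\mathcal L$, and combined with $m\leq\omega$, it gives
\begin{equation}
\int d^3x\,\frac{g^2}{\varrho}\leq C\langle g|\omega g\rangle. \label{hardy}
\end{equation}
The functions $\zeta_\nu=\dist(\cdot,B_\nu)/\varrho$ are defined almost everywhere and add up to one, and $\zeta_\nu$ vanishes on $B_\nu$. Since distance functions are $1$-Lipschitz,
\begin{equation}
|\zeta_\nu(x)-\zeta_\nu(x')|\leq\min\{1,\,4|x-x'|/\varrho(x)\}. \label{lip}
\end{equation}
Up to constant factors, $\langle g|\omega g\rangle$ is equivalent to~\cite{DiNezza}
\begin{equation}
m\|g\|^2+\int d^3x\,d^3x'\,\frac{|g(x)-g(x')|^2}{|x-x'|^4}.
\end{equation}
For the product $\zeta_\nu g$, split the difference in the numerator into $\zeta_\nu(x')[g(x)-g(x')]$ and $g(x)[\zeta_\nu(x)-\zeta_\nu(x')]$. By Eq.~\eqref{lip}, the second part contributes at most $C\int g^2/\varrho$. Equation~\eqref{hardy} then shows that $\|\omega^{1/2}\zeta_\nu g\|\leq C\|\omega^{1/2}g\|$. By duality, the same holds with $\omega^{-1/2}$.

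The maps $T_\nu[f,g]=[\zeta_\nu f,\zeta_\nu g]$ therefore extend to bounded real-linear operators on $\mathcal F$, with $T_1+T_2+T_3=1$ and $T_\nu H_\nu=0$. For every $h$,
\begin{equation}
\|h\|\leq\sum_{\nu=1}^3\|T_\nu h\|\leq C\max_\nu\dist(h,H_\nu).
\end{equation}
Hence $\kappa>0$, and \emph{condition~\eqref{nocusp} implies $\beta<1$}. This covers the most familiar configurations:
\begin{itemize}
\item \emph{Three convex bases, if $m>0$ or if one of them is bounded.} Separate each pair by a plane, so that each base lies in an intersection of two closed half-spaces. The three planes cannot all coincide, so the common part of the three polyhedra lies in a line. If this part is nonempty, Hoffman's bound~\cite{Hoffman} says that the distance to it is at most a constant times the largest violation of the defining linear inequalities, which gives Eq.~\eqref{nocusp}. If it is empty, that largest violation has a positive minimum, so $\varrho$ is bounded below by a positive constant. This suffices for $m>0$. With a bounded base, $\varrho$ also grows linearly at infinity, which suffices for $m=0$. In particular, double cones based on a common time slice never give a maximal violation, even when they are pairwise tangent. The massless slabs of Section~\ref{T} show that the hypothesis cannot be dropped.
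\item \emph{Three sectors around a common axis, for any $m\geq0$.} Here $\varrho$ is homogeneous of degree one in the transverse coordinates and vanishes only on the axis. Thus Eq.~\eqref{nocusp} holds, although all three regions meet along a line.
\end{itemize}

The last example bears on a question of van Luijk, Stottmeister and Wilming~\cite{Embezzle}, who asked whether the vacuum is a multipartite embezzling state, having in mind such a division into sectors. If it were, local unitaries acting on the field and on three ancillary qubits, initially in a pure product state, would prepare a GHZ state to any accuracy. Conjugating the Pauli operators with these unitaries and taking their expectation in the initial ancilla states would give Hermitian contractions in the $\mathcal A_\nu$ with $\langle M_3\rangle\to4$. Since $\beta<1$, the free scalar vacuum is not embezzling for this division.

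Let us also comment on the restriction to Hermitian observables. For the unitary settings of Ref.~\cite{Source}, the Gaussian variables of Section~\ref{W} give $\langle W_fW_gW_h\rangle=\mathbb E[e^{iX_f}e^{iX_g}e^{iX_h}]$, which is a local hidden-variable model with outcomes of modulus one. Such models are not subject to the bound $2$: the values $A_\nu=1$, $A'_\nu=i$ already give $|M_3|=4$. The observables~\eqref{obs} have outcomes $\pm1$, so Eq.~\eqref{main} does contradict local realism.

\section{Conclusions}\label{C}

We have shown that the vacuum of a free scalar field violates Mermin's inequalities maximally for any number of parties, with Hermitian dichotomic observables in fixed bounded regions and with no postselection. The same observables give the maximal value in every normal state, which extends the Summers-Werner phenomenon beyond two parties. Modular theory supplied the converse, reducing the question for a partition of space to the vanishing of the one-particle quantity $\kappa$. Thin tangent layers meet this condition, while double cones and sectors do not.

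Several questions remain open. The exponents in Eqs.~\eqref{rate} and~\eqref{twosided} are not claimed to be optimal, and the convergence that we prove is only logarithmic in the aspect ratio of the plates. For double cones and sectors we have not determined $\beta$, nor whether $\langle M_3\rangle$ can exceed $2\sqrt2$. Finally, our geometric results concern regions based on a common time slice, and both directions of the proof use the Gaussian nature of the vacuum, so interacting theories will require a different argument.

\end{document}
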